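\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\set}[2]{\left\{#1 :\, #2\right\}}

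\begin{document}
\title{Tameness of abelian Polish groups is $\BSigma^1_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is \textit{tame} if all of its orbit equivalence relations are Borel. By work of Solecki, Ding and Gao, and Malicki, a non-Archimedean abelian Polish group is tame exactly when it involves none of a countable list of obstructions. We show that no characterization of this kind exists for abelian Polish groups in general: tameness is $\BSigma^1_2$-complete, already for monothetic groups. We also show that the product of two tame abelian Polish groups need not be tame, and that there is a non-tame abelian Polish group all of whose proper subquotients are tame. In the positive direction, an abelian Polish group with no densely ordered chain of closed subgroups is tame. The lower bounds come from a construction of monothetic groups with a prescribed lattice of closed subgroups.
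\end{abstract}

\maketitle

\section{Introduction}

When a Polish group $G$ acts continuously on a Polish space $X$, the \textbf{orbit equivalence relation} $E^X_G$ is an analytic subset of $X\times X$. The group is \textbf{tame} if $E^X_G$ is Borel for every such action, and \textbf{wild} otherwise. Locally compact groups are tame, and Sami \cite{Sami} asked whether abelian groups are tame as well. Solecki \cite{Sol95} showed that $\Z^\omega$ and $(\Z_p^{<\omega})^\omega$ are wild, and determined exactly which products of countable abelian groups are tame. Here $\Z_p=\Z/p\Z$ for a prime $p$, and $\Gamma^{<\omega}$ is the direct sum of $\omega$ copies of $\Gamma$.

Solecki's theorem was extended to all non-Archimedean abelian Polish groups by Ding and Gao \cite{DG17} and by Malicki \cite{Mal}. Say that $G$ \textbf{involves} $H$ if $H$ is a continuous homomorphic image of a closed subgroup of $G$. A group that involves a wild group is wild.

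\begin{theorem}[Ding--Gao {\cite[Theorem 1.1]{DG17}}]\label{thm:DG}
A non-Archimedean abelian Polish group is tame if and only if it involves neither $\Z^\omega$ nor $(\Z_p^{<\omega})^\omega$ for any prime $p$.
\end{theorem}

The actions of these tame groups are also well understood. Ding and Gao bounded their potential Borel complexity, and Allison and Shani \cite{AS} found the optimal bound for tame abelian product groups, namely $D(\BPi^0_5)$. Outside the non-Archimedean class, Solecki \cite{Sol00} showed that infinite-dimensional separable Banach spaces are wild. These results leave open the problem behind Sami's question: \emph{which abelian Polish groups are tame?} One would hope for an answer like Theorem~\ref{thm:DG}, perhaps with a longer list of obstructions.

We show that there is no such answer. Let $\cA$ be the compact space of pseudo-norms $\nu\colon\Z^{<\omega}\to[0,1]$, and let $G_\nu$ be the Hausdorff completion of $(\Z^{<\omega},\nu)$. Every abelian Polish group is isomorphic to some $G_\nu$, and we call $\nu$ a \textbf{code} for it. A group is \textbf{monothetic} if it has a dense cyclic subgroup.

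\begin{theorem}\label{thm:main}
The set $\set{\nu\in\cA}{G_\nu\text{ is tame}}$ is $\BSigma^1_2$-complete. Moreover, every $\BSigma^1_2$ subset of $2^\omega$ reduces to it by a continuous map whose values are codes of monothetic groups.
\end{theorem}

Thus no Borel, analytic, coanalytic or $\BPi^1_2$ condition on an abelian Polish group is equivalent to tameness. In particular:

\begin{corollary}\label{cor:basis}
There is no countable family $\mathcal B$ of wild groups such that every wild abelian Polish group involves a member of $\mathcal B$. There is not even such a family given by a $\BSigma^1_2$ set of codes.
\end{corollary}

The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}. The lower bound rests on a family of groups whose closed subgroups can all be listed. Let $\LO$ be the compact space of linear orders on $\omega$. A final segment of a linear order is \textbf{open} if it is nonempty and has no least element. A set $C\subseteq\LO$ is \textbf{bounded} if a single countable ordinal bounds the order types of all the well-ordered intervals $[b,a]_L$ with $L\in C$.

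\begin{theorem}\label{thm:GC}
For each nonempty compact $C\subseteq\LO$ there is a monothetic Polish group $G_C$, with a code depending continuously on $C$, such that the following hold.
\begin{enumerate}
\item The closed subgroups of $G_C$ other than $0$ and $G_C$ can be listed as $H(L,S)$, where $L\in C$ and $S$ is an open final segment of $L$, in such a way that $H(L,S)\subseteq H(L',S')$ if and only if $L=L'$ and $S\subseteq S'$.
\item $G_C$ is tame if and only if $C$ is bounded.
\end{enumerate}
\end{theorem}

So the proper nontrivial closed subgroups of $G_C$ form a disjoint union of chains. Long chains cannot be avoided, because of the following criterion for tameness, which comes out of the proof of the upper bound.

\begin{theorem}\label{thm:chain}
Every wild abelian Polish group has a chain of closed subgroups of order type $\Q$.
\end{theorem}

\subsection{Subquotients and products}

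A Polish group is \textbf{relatively tame} if the diagonal action on $X\times Y$ has a Borel orbit equivalence relation whenever the actions on $X$ and on $Y$ do. For non-Archimedean abelian groups this is equivalent to tameness \cite{DG06,Mal}. The structural description in \cite[Theorem 1.1]{DG17} also shows that the tame non-Archimedean abelian groups are closed under finite products. Both statements fail for general abelian Polish groups.

\begin{theorem}\label{thm:applications}
\begin{enumerate}
\item There is a wild monothetic Polish group $G$ such that $H/K$ is tame for all closed subgroups $K\subseteq H\subseteq G$ with $(K,H)\neq(0,G)$. This group is relatively tame, and it involves neither $\Z^\omega$ nor any $(\Z_p^{<\omega})^\omega$.
\item There are two tame monothetic Polish groups whose product is wild.
\end{enumerate}
\end{theorem}

Several of our tools have well-known ancestors. The use of rapidly growing parameters to make elements cyclic is in the spirit of Read's work on the invariant subspace problem \cite{Read}. The derivative in Section~\ref{sec:upper} is a form of the canonical approximation of Polishable subgroups \cite{Sol99,FS}, and its rank plays the role of the height of a group tree in \cite{Sol95,DG17}. Section~\ref{sec:hard} is an argument of a standard kind with Shoenfield trees; see \cite{KMS} for related results on the Borelness of coanalytic sets.

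\section{Preliminaries}

We use \cite{Kec} for descriptive set theory, in particular for the Lusin--Souslin theorem, the $\BPi^1_1$-completeness of the set $\WO\subseteq\LO$ of well-orders, and the boundedness theorem for analytic subsets of $\WO$. For $L\in\LO$, we write $L\rs k$ for its restriction to $k=\{0,\dots,k-1\}$. The symbol $<$ without a subscript is the usual order. We write $\langle v\rangle$ for the cyclic group generated by $v$, and $\log$ for the natural logarithm.

A \textbf{pseudo-norm} on an abelian group is a nonnegative function $\rho$ with $\rho(0)=0$, $\rho(-u)=\rho(u)$ and $\rho(u+v)\leq\rho(u)+\rho(v)$. It is a \textbf{norm} if its kernel $\ker\rho=\set{u}{\rho(u)=0}$ is trivial.

\subsection{Stabilizers}

Let $F(G)$ be the Effros Borel space of closed subsets of $G$, and let $G_z$ be the stabilizer of a point $z$. The map $z\mapsto G_z$ is Borel if and only if $\set{z}{G_z\cap U\neq\emptyset}$ is Borel for every $U$ in a countable base of $G$.

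\begin{fact}\label{fact:BK}
Let $G$ be a Polish group acting continuously on a Polish space $X$.
\begin{enumerate}
\item $E^X_G$ is Borel if and only if the map $z\mapsto G_z$ from $X$ to $F(G)$ is Borel \cite[Theorem 7.1.2]{BK}.
\item There is an equivariant Borel injection of $X$ into $F(G)^\omega$, on which $G$ acts by translation \cite[Theorem 2.6.1]{BK}.
\item If $G$ is tame and involves $H$, then $H$ is tame \cite[Section 2.2]{DG17}.
\end{enumerate}
\end{fact}

Suppose that $G$ is an abelian Polish group with a compatible norm $\nu\leq1$. Let $P_\nu$ be the compact metrizable space of pseudo-norms $\rho\leq\nu$ on $G$, with the topology of pointwise convergence. When $G=G_\nu$ with $\nu\in\cA$, restriction identifies $P_\nu$ with $\set{\rho\in\cA}{\rho\leq\nu}$. Kernels are always computed in $G$.

\begin{lemma}\label{lem:kernel}
$G$ is tame if and only if the map $\rho\mapsto\ker\rho$ from $P_\nu$ to $F(G)$ is Borel.
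\end{lemma}

\begin{proof}
The group $G$ acts continuously, by translation, on the compact metrizable space of $1$-Lipschitz functions $G\to[0,1]$. This space contains $P_\nu$, and the stabilizer of $\rho\in P_\nu$ is $\ker\rho$. So the forward direction follows from Fact~\ref{fact:BK}(1).

For the converse, let $z=(F_n)\in F(G)^\omega$. Put $f_n(h)=\dist(h,F_n)$, with $f_n=1$ if $F_n$ is empty, and let
\[\rho_z(g)=\sup_{n\in\omega}\ \sup_{h\in G}\ |f_n(h+g)-f_n(h)|.\]
Then $\rho_z\in P_\nu$ and $\ker\rho_z=G_z$. The map $z\mapsto\rho_z$ is Borel, since $h$ may be restricted to a countable dense set. Hence $z\mapsto G_z$ is Borel, and $G$ is tame by Fact~\ref{fact:BK}(1) and (2).
\end{proof}

\begin{lemma}\label{lem:linear}
A Polish group whose closed subgroups are linearly ordered by inclusion is tame.
\end{lemma}

\begin{proof}
Let $U$ be open, and let $\mathcal H$ be the family of closed subgroups that meet $U$. There is a countable $\mathcal H_0\subseteq\mathcal H$ such that each member of $\mathcal H$ contains a member of $\mathcal H_0$. This is clear if $\mathcal H$ has a least member. Otherwise, use second countability to choose $\mathcal H_0$ with $\bigcap\mathcal H_0=\bigcap\mathcal H$. Choose a point of $U$ in each member of $\mathcal H_0$. For any action, $G_z$ meets $U$ exactly when one of these countably many points fixes $z$. This is a Borel condition on $z$.
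\end{proof}

\section{Motivation}

By Fact~\ref{fact:BK}, tameness is a question about closed subgroups. The wildness of $\Z^\omega$ is robust because this group has so many of them. In order to make tameness depend delicately on a parameter, we need a way of removing all the closed subgroups that we do not want.

Consider sequences of integers $(x_k)$ such that
\[x_{k+1}\equiv x_k \pmod{p_k}\qquad\text{and}\qquad \log(1+|x_k|)/h_k\to0,\]
where the $p_k$ are primes and $\log p_{k-1}\ll h_k\ll\log p_k$. The second inequality ensures that, for large $k$, a nonzero $x_k$ is invertible modulo $p_k$. So some multiple $nx$ with $n<p_k$ can be attached, after coordinate $k$, to any initial segment we like. The first inequality ensures that multiplication by $n$ hardly changes the size of the later coordinates. Modulo the finitely supported sequences, the multiples of $x$ are therefore dense.

To keep some closed subgroups, we replace the integer $x_k$ by a vector, and use one prime for each subgroup that we wish to keep. The basis vectors will be labelled by points $a$ of a linear order $L$, and the congruences will force the labels along a sequence to be nonincreasing in $L$. Using the label $a$ will cost $2^{-a}$. As the costs must tend to $0$, each nonzero element of a subgroup attached to $L$ will produce an infinite descending sequence in $L$. In this way stabilizers detect ill-foundedness.

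\section{Technical tools}

\subsection{Towers and threads}

\begin{definition}\label{def:tower}
A \textbf{tower} consists of countable abelian groups $V_k$ with norms $|\cdot|$, finite abelian groups $Q_k$, and homomorphisms
\[V_k\xrightarrow{\ \varphi_k\ }Q_k\xleftarrow{\ \psi_k\ }V_{k+1}\qquad(k\in\omega),\]
subject to two conditions.
\begin{enumerate}
\item[(T1)] The ball $B_k=\set{v\in V_k}{|v|\leq2}$ is finite, and $\varphi_k(v)\neq0$ for all nonzero $v\in B_k$.
\item[(T2)] If $j<k$, $0\leq n<|Q_j|$ and $v\in V_k$, then $|nv|\leq|v|+2^{-k}$.
\end{enumerate}
A \textbf{thread} is a sequence $x\in\prod_kV_k$ such that $|x_k|\to0$ and $\varphi_k(x_k)=\psi_k(x_{k+1})$ for all $k$. A \textbf{finite thread} is a sequence $(x_0,\dots,x_m)$ satisfying these equations for $k<m$.
\end{definition}

Let $\tG$ be the group of threads, and put
\[\|x\|=\sup_k|x_k|,\qquad\|x\|_{>m}=\sup_{k>m}|x_k|.\]
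Each $V_k$ is discrete by (T1). So $\tG$ is a closed subgroup of the group of all null sequences in $\prod_kV_k$, which is complete and separable in the norm $\|\cdot\|$. Hence $\tG$ is Polish.

Let $N$ be the countable group of finitely supported threads. The last nonzero coordinate $x_k$ of a nonzero $x\in N$ lies in $\ker\varphi_k$, so $\|x\|>2$. Thus $N$ is discrete and closed. The \textbf{group of the tower} is the Polish group $G=\tG/N$, with the quotient norm. Its closed subgroups correspond to the closed subgroups of $\tG$ that contain $N$. Call a thread $x$ a \textbf{generator} if $\langle x\rangle+N$ is dense in $\tG$.

\subsection{Splicing}

\begin{lemma}\label{lem:splice}
Let $x$ be a thread, and let $(y_0,\dots,y_k)$ be a finite thread with $\varphi_k(y_k)\in\langle\varphi_k(x_k)\rangle$. Then $(y_0,\dots,y_k)$ extends to a thread $y'\in\langle x\rangle+N$ such that $\|y'\|_{>k}\leq\|x\|_{>k}+2^{-k}$.
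\end{lemma}

\begin{proof}
Choose $0\leq n<|Q_k|$ with $\varphi_k(y_k)=n\varphi_k(x_k)=\psi_k(nx_{k+1})$. Then
\[y'=(y_0,\dots,y_k,nx_{k+1},nx_{k+2},\dots)\]
is a thread and $y'-nx\in N$. The estimate follows from (T2).
\end{proof}

\begin{corollary}\label{cor:generator}
If $x$ is a thread and $\langle\varphi_k(x_k)\rangle=\varphi_k(V_k)$ for infinitely many $k$, then $x$ is a generator.
\end{corollary}

\begin{proof}
Let $y$ be a thread. For each such $k$, Lemma~\ref{lem:splice} gives $y'\in\langle x\rangle+N$ with $\|y-y'\|\leq\|y\|_{>k}+\|x\|_{>k}+2^{-k}$.
\end{proof}

\subsection{Coherent sequences}

A sequence of subgroups $W_k\subseteq V_k$ is \textbf{coherent} if
\[v\in B_k+W_k\ \text{ and }\ \varphi_k(v)\in\psi_k(W_{k+1})\quad\Longrightarrow\quad v\in W_k.\]
For example, the sequence of trivial subgroups is coherent, by (T1).

\begin{lemma}\label{lem:coherent}
Let $(W_k)$ be coherent, and let $K$ be the set of threads $x$ with $x_k\in W_k$ for all large $k$.
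\begin{enumerate}
\item If $x\in K$ and $x_k\in B_k+W_k$ for all $k\geq m$, then $x_k\in W_k$ for all $k\geq m$.
\item $K$ is a closed subgroup of $\tG$ containing $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by downward induction on $k$. For (2), suppose that $x^n\in K$ and $x^n\to x$. Choose $m$ with $\|x\|_{>m}\leq1$. For large $n$ we have $\|x^n\|_{>m}\leq2$, so by (1), $x^n_k\in W_k$ for all $k>m$. For each fixed $k$ we have $x^n_k=x_k$ for large $n$. Hence $x_k\in W_k$ for all $k>m$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In Sections~\ref{sec:def}--\ref{sec:when} we fix a nonempty compact $C\subseteq\LO$ and prove Theorem~\ref{thm:GC}. In Section~\ref{sec:hard} we show that boundedness of $C$ is $\BSigma^1_2$-hard.

\subsection{The groups $G_C$}\label{sec:def}

Let $C_k=\set{L\rs k}{L\in C}$. Let $V_k$ be the free abelian group with the finite basis
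\[e_*\qquad\text{and}\qquad e_{s,a}\quad(s\in C_k,\ a<k).\]
For $s\in C_k$ and $a<k$, let $W_k(s,a)$ be the subgroup spanned by the $e_{s,b}$ with $b\geq_sa$. Let $\cW_k$ consist of $0$, $V_k$ and all the $W_k(s,a)$. This family is closed under intersections, so each $v\in V_k$ lies in a least member of $\cW_k$, denoted $[v]$. Note that if $[v]=W_k(s,a)$, then $e_{s,a}$ occurs in $v$, meaning that its coefficient is nonzero.

We define the rest of the tower by recursion on $k$. Put
\[h_k=2^k\Big(1+\sum_{j<k}|Q_j|\Big).\]
For $v\in V_k$, let $\|v\|_\infty$ be the largest absolute value of a coefficient of $v$. Let $c(v)$ be the largest $2^{-a}$ such that some $e_{s,a}$ occurs in $v$, or $0$ if there is none. Define
\[|v|=c(v)+\frac{\log(1+\|v\|_\infty)}{h_k}.\]
Both terms are subadditive, so this is a norm. Its ball $B_k$ of radius $2$ is finite and contains the basis vectors. For $n\geq1$ we have $|nv|\leq|v|+(\log n)/h_k$, which gives (T2). If $v\in B_k$, then $B_k$ contains $ne_*$ for all $0\leq n\leq\|v\|_\infty$, and so $\|v\|_\infty<|B_k|$.

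Choose distinct primes $p_W>2|B_k|^2$ for $W\in\cW_k$. (The room in this bound will be used in Section~\ref{sec:app}.) For each $W$, choose a homomorphism $\lambda_W\colon V_k\to\Z_{p_W}$ such that
\begin{equation}\label{eq:lambda}
\lambda_W\text{ vanishes on }W\text{ and at no point of }B_k\setminus W.
\end{equation}
To see that this is possible, recall that $W$ is spanned by basis vectors. Each $v\in B_k\setminus W$ has a coefficient that is nonzero modulo $p_W$ at some basis vector outside $W$. So a uniformly random homomorphism vanishing on $W$ vanishes at $v$ with probability $1/p_W$, and $|B_k|/p_W<1$. Put
\[Q_k=\prod_{W\in\cW_k}\Z_{p_W},\qquad\varphi_k=(\lambda_W)_{W\in\cW_k}.\]
Taking $W=0$ in \eqref{eq:lambda} gives (T1). Finally, let $\psi_k=\varphi_k\circ\pi_k$, where $\pi_k\colon V_{k+1}\to V_k$ is defined by
\[\pi_k(e_*)=e_*,\qquad\pi_k(e_{t,a})=e_{t\rs k,a}\ \ (a<k),\qquad\pi_k(e_{t,k})=0.\]
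Let $G_C=\tG/N$ be the group of this tower. We make all choices by taking the first candidate in a fixed enumeration, so that the tower up to $V_k$ and $Q_k$ depends only on $C_k$.

Any $v\in V_m$ is the last term of a finite thread, obtained by applying $\pi_{m-1},\dots,\pi_0$ in turn. We call this \textbf{projecting $v$ downward}.

\begin{lemma}\label{lem:CRT}
If $v\in B_k$, then $\langle\varphi_k(v)\rangle=\varphi_k([v])$.
\end{lemma}

\begin{proof}
Let $w\in[v]$. If $\lambda_W(v)=0$, then $v\in W$ by \eqref{eq:lambda}, so $w\in W$ and $\lambda_W(w)=0$. Hence each $\lambda_W(w)$ is a multiple of $\lambda_W(v)$. By the Chinese remainder theorem, $\varphi_k(w)$ is a multiple of $\varphi_k(v)$. The other inclusion is trivial.
\end{proof}

Together with Corollary~\ref{cor:generator}, this shows that
\begin{equation}\label{eq:gen}
\text{a thread $x$ with $[x_k]=V_k$ for infinitely many $k$ is a generator.}
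\end{equation}
In particular the constant thread $g=(e_*,e_*,\dots)$ is a generator. So $G_C$ is monothetic, and it has the code
\[\nu_C(u)=\min(1,\|u(0)g+N\|),\qquad u\in\Z^{<\omega}.\]

\begin{lemma}\label{lem:continuous}
The map $C\mapsto\nu_C$ is continuous for the Vietoris topology.
\end{lemma}

\begin{proof}
Fix $n\in\Z$, and choose $m$ with $\log(1+|n|)\leq2^m$. For every $C$, the norms of $ne_*$ in $V_k$, for $k\geq m$, are nonincreasing and at most $1$. If $y\in ng+N$ and $\|y\|\leq1$, then Lemma~\ref{lem:coherent}(1), applied to $y-ng$ and the trivial subgroups, gives $y_k=ne_*$ for all $k\geq m$. So $\min(1,\|ng+N\|)$ is the minimum of $1$ and the numbers $\max_{k\leq m}|y_k|$, where $(y_0,\dots,y_m)$ ranges over the finite threads ending in $ne_*$. This depends only on $C_m$, which is a locally constant function of $C$.
\end{proof}

\subsection{The closed subgroups of $G_C$}

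For $L\in C$ and any final segment $S$ of $L$, let $W_k(L,S)\in\cW_k$ be spanned by the $e_{L\rs k,b}$ with $b\in S$ and $b<k$. Then $\pi_k$ maps $W_{k+1}(L,S)$ into $W_k(L,S)$.

This sequence is coherent. Indeed, write $W=W_k(L,S)$, and suppose that $v=v_0+w$ with $v_0\in B_k$ and $w\in W$. If $\varphi_k(v)\in\psi_k(W_{k+1}(L,S))$, then $\varphi_k(v)\in\varphi_k(W)$. So $\lambda_W(v_0)=0$, and $v_0\in W$ by \eqref{eq:lambda}. By Lemma~\ref{lem:coherent},
\[\tH(L,S)=\set{x\in\tG}{x_k\in W_k(L,S)\text{ for all large }k}\]
is a closed subgroup containing $N$. It omits $g$, and so it contains no generator. Put $H(L,S)=\tH(L,S)/N$.

\begin{lemma}\label{lem:labels}
Suppose that $x\in\tG\setminus N$ is not a generator. Then there are $L\in C$, $m\in\omega$ and a sequence $(a_k)_{k\geq m}$ tending to infinity in $\omega$, such that for all $k\geq m$,
\[x_k\in B_k,\qquad[x_k]=W_k(L\rs k,a_k),\qquad a_{k+1}\leq_La_k.\]
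Write $L(x)=L$ and $S(x)=\set{b}{b\geq_La_k\text{ for some }k\geq m}$. Then $S(x)$ is open, and
\[x\in\tH(L',S)\iff L'=L(x)\text{ and }S(x)\subseteq S.\]
\end{lemma}

\begin{proof}
By \eqref{eq:gen} we may choose $m$ such that $x_m\neq0$, and $x_k\in B_k$ and $[x_k]\neq V_k$ for all $k\geq m$. By (T1), $x_k\neq0$ implies $x_{k+1}\neq0$ for $k\geq m$. So for each $k\geq m$ we have $[x_k]=W_k(s_k,a_k)$ for unique $s_k$ and $a_k$.

Fix $k\geq m$. Extend $s_{k+1}$ to some $M\in C$, and let $T=\set{b}{b\geq_Ma_{k+1}}$. Then $x_{k+1}\in W_{k+1}(M,T)$, so $x_k\in W_k(M,T)$ by coherence. As $e_{s_k,a_k}$ occurs in $x_k$, it follows that $s_k=s_{k+1}\rs k$ and $a_{k+1}\leq_{s_{k+1}}a_k$. Since $C$ is closed, $L=\bigcup_ks_k$ belongs to $C$.

We have $2^{-a_k}\leq|x_k|\to0$, so $a_k\to\infty$. In particular $(a_k)$ is not eventually constant, and $S(x)$ is open. Finally, $x\in\tH(L',S)$ if and only if $L'\rs k=s_k$ and $a_k\in S$ for all large $k$. This gives the last assertion.
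\end{proof}

\begin{lemma}\label{lem:step}
Let $L\in C$ and $a<k$. A finite thread $(y_0,\dots,y_k)$ with $y_k\in W_k(L\rs k,a)$ can be extended by a multiple $y_{k+1}$ of $e_{L\rs(k+1),a}$ such that $|y_{k+1}|\leq2^{-a}+2^{-k-1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:CRT} to $v=e_{L\rs k,a}$. There is $0\leq n<|Q_k|$ with
\[\varphi_k(y_k)=n\varphi_k(e_{L\rs k,a})=\psi_k(ne_{L\rs(k+1),a}).\]
The norm of $ne_{L\rs(k+1),a}$ is at most $2^{-a}+(\log|Q_k|)/h_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:exist}
For each $L\in C$ and each open final segment $S$ of $L$, there is a thread $x=x^{L,S}\in\tH(L,S)\setminus N$ with $L(x)=L$ and $S(x)=S$. The map $(L,S)\mapsto x^{L,S}$ is Borel.
\end{lemma}

\begin{proof}
Let $m$ be least such that $S\cap m\neq\emptyset$. For $k\geq m$, let $a_k$ be the $L$-least element of $S\cap k$. This sequence is nonincreasing in $L$ and coinitial in $S$. Since $S$ is open, it takes each value only finitely often, so $a_k\to\infty$.

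Put $x_m=e_{L\rs m,a_m}$ and project downward. Given $x_k\in W_k(L\rs k,a_k)$, apply Lemma~\ref{lem:step} with $a=a_k$, taking the least possible $n$, to get $x_{k+1}$. Then $x_{k+1}\in W_{k+1}(L\rs(k+1),a_{k+1})$, so the recursion continues. The norm estimate shows that $|x_k|\to0$ and that $x_k\in B_k$ for $k\geq m$. By (T1), $x_k\neq0$ for all $k\geq m$. Hence $[x_{k+1}]=W_{k+1}(L\rs(k+1),a_k)$, which gives $L(x)=L$ and $S(x)=S$. Each coordinate of $x$ is determined by finitely much information about $(L,S)$, so the map is Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GC}(1)]
By Lemmas~\ref{lem:labels} and~\ref{lem:exist}, the groups $H(L,S)$ with $S$ open are proper and nontrivial, and the inclusions between them are as stated. It remains to show that there are no other closed subgroups.

Let $K$ be a closed subgroup with $N\subsetneq K\subsetneq\tG$. Then $K$ contains no generator. Suppose that $x,x'\in K\setminus N$ and $L(x)\neq L(x')$. For large $k$, the vector $x_k+x'_k$ involves basis vectors belonging to two different members of $C_k$, so $[x_k+x_k']=V_k$. Then $x+x'$ is a generator by \eqref{eq:gen}, which is impossible. So $L(x)$ has a constant value $L$ on $K\setminus N$. The final segment $S=\bigcup_{x\in K\setminus N}S(x)$ is open, and $K\subseteq\tH(L,S)$.

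For the reverse inclusion, let $y\in\tH(L,S)\setminus N$, and let $(a_k)_{k\geq m}$ be given by Lemma~\ref{lem:labels} for $y$. Fix $k\geq m$. Since $a_k\in S$, there is $x\in K\setminus N$ with $a_k\in S(x)$. Choose $j>k$ so large that
\[x_j\in B_j,\qquad W_j(L\rs j,a_k)\subseteq[x_j],\qquad\|x\|_{>j}\leq2^{-k}.\]
Apply Lemma~\ref{lem:step} repeatedly, always with $a=a_k$, to extend $(y_0,\dots,y_k)$ to a finite thread $(y'_0,\dots,y'_j)$. Then $y'_j\in[x_j]$ and $|y'_i|\leq2^{-a_k}+2^{-k}$ for $k<i\leq j$. By Lemmas~\ref{lem:CRT} and~\ref{lem:splice}, this finite thread extends to some $y'\in\langle x\rangle+N\subseteq K$ with $\|y'\|_{>j}\leq2^{1-k}$. Therefore
\[\|y-y'\|\leq\|y\|_{>k}+2^{-a_k}+2^{1-k}.\]
The right-hand side tends to $0$ as $k\to\infty$, so $y\in K$.
\end{proof}

It follows from this and Lemma~\ref{lem:labels} that the closed subgroup generated by $x^{L,S}+N$ is $H(L,S)$.

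\subsection{When $G_C$ is tame}\label{sec:when}

Write $G=G_C$, with the norm $\nu=\min(1,\|\cdot\|)$. The next two propositions complete the proof of Theorem~\ref{thm:GC}.

\begin{proposition}
If $G_C$ is tame, then $C$ is bounded.
\end{proposition}

\begin{proof}
For $L\in C$ and $b\in\omega$, let $S^L_b=\set{c}{c\geq_Lb}$, and define
\[\rho_{L,b}(x+N)=\min\Big(1,\ \inf_{y\in x+N}\ \sup_k\ \dist\big(y_k,W_k(L,S^L_b)\big)\Big).\]
Then $\rho_{L,b}\in P_\nu$. The map $L\mapsto\rho_{L,b}$ is Borel, because $N$ is countable.

\begin{claim}
$\ker\rho_{L,b}=H(L,S^L_b)$.
\end{claim}

\begin{proof}
Write $W_k=W_k(L,S^L_b)$. Suppose that $x_k\in W_k$ for all $k\geq m$. Replace the coordinates below $m$ by projecting $x_m$ downward. This gives $y\in x+N$ with $y_k\in W_k$ for all $k$, so $\rho_{L,b}(x+N)=0$.

Conversely, suppose that $\rho_{L,b}(x+N)=0$, and fix $m$ with $|x_k|\leq1$ for $k\geq m$. Given $0<\varepsilon<1$, choose $y\in x+N$ with $\dist(y_k,W_k)<\varepsilon$ for all $k$. Then $x-y\in N$, and $x_k-y_k\in B_k+W_k$ for $k\geq m$. By Lemma~\ref{lem:coherent}(1), $x_k-y_k\in W_k$ for $k\geq m$, and so $\dist(x_k,W_k)<\varepsilon$. As $\varepsilon$ is arbitrary and $V_k$ is discrete, $x_k\in W_k$ for all $k\geq m$.
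\end{proof}

By Lemma~\ref{lem:kernel}, each map $L\mapsto H(L,S^L_b)$ is Borel. Let $b\leq_La$. By Lemmas~\ref{lem:labels} and~\ref{lem:exist}, $H(L,S^L_a)\neq H(L,S^L_b)$ if and only if some open final segment is contained in $S^L_b$ but not in $S^L_a$. This happens if and only if $[b,a]_L$ contains an infinite descending sequence. So the set of triples $(L,b,a)$ for which $L\in C$ and $[b,a]_L$ is well-ordered is Borel. By the boundedness theorem, $C$ is bounded.
\end{proof}

\begin{proposition}
If $C$ is bounded, then $G_C$ is tame.
\end{proposition}

\begin{proof}
Since $C$ is bounded, the condition that $[b,a]_L$ is well-ordered is Borel in $L\in C$. So the final segments
\begin{align*}
I_b(L)&=\set{c}{c>_Lb\text{ and }[b,c]_L\text{ is not well-ordered}},\\
J_a(L)&=\set{c}{c\geq_La,\text{ or }c<_La\text{ and }[c,a]_L\text{ is well-ordered}}
\end{align*}
are Borel functions of $L$. Enumerate these functions as $T_n(L)$, $n\in\omega$.

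\begin{claim}\label{claim:union}
Every open final segment $S$ of $L\in C$ is the union of those $T_n(L)$ that are open and contained in $S$.
\end{claim}

\begin{proof}
Let $a\in S$. If $a\in I_b(L)$ for some $b\in S$, we are done, since a nonempty $I_b(L)$ is open and $I_b(L)\subseteq S$. Otherwise $S\subseteq J_a(L)$. If there were $c\in J_a(L)\setminus S$, then $[c,a]_L$ would be well-ordered, and the least element of $S\cap[c,a]_L$ would be the least element of $S$. So $S=J_a(L)$.
\end{proof}

Let $g_n(L)=x^{L,T_n(L)}+N$ if $T_n(L)$ is open, and let $g_n(L)=0$ otherwise. These are Borel functions from $C$ to $G$.

Now let $G$ act continuously on a Polish space $X$. The set $X_0$ of points fixed by all of $G$ is closed. Consider the Borel set
\[R=\set{(z,L)\in(X\setminus X_0)\times C}{\exists n\ \big(g_n(L)\neq0\text{ and }g_n(L)\cdot z=z\big)}.\]
Let $z\notin X_0$. By Theorem~\ref{thm:GC}(1), either $G_z=0$, or $G_z=H(L,S)$ with $S$ open. In the first case the section $R_z$ is empty. In the second it is $\{L\}$, by Lemma~\ref{lem:labels} and Claim~\ref{claim:union}. By the Lusin--Souslin theorem, the projection $X_1$ of $R$ to $X$ is Borel, and $R$ is the graph of a Borel function $z\mapsto L_z$ on $X_1$.

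Let $z\in X_1$, with $G_z=H(L_z,S)$. The nonzero $g_n(L_z)$ that fix $z$ topologically generate the groups $H(L_z,T_n(L_z))$, where $T_n(L_z)$ is open and contained in $S$. These groups form a chain. Its union is dense in $G_z$, by Claim~\ref{claim:union} and Theorem~\ref{thm:GC}(1). So for open $U\subseteq G$,
\[G_z\cap U\neq\emptyset\iff\exists n\in\omega\ \exists i\in\Z\ \big(g_n(L_z)\cdot z=z\text{ and }i\,g_n(L_z)\in U\big).\]
Thus $z\mapsto G_z$ is Borel on $X_1$. It is constant on $X_0$ and on $X\setminus(X_0\cup X_1)$. By Fact~\ref{fact:BK}(1), $E^X_G$ is Borel.
\end{proof}

\subsection{Boundedness is $\BSigma^1_2$-hard}\label{sec:hard}

\begin{proposition}\label{prop:hard}
For every $\BSigma^1_2$ set $P\subseteq2^\omega$ there is a continuous map $z\mapsto C^z$, from $2^\omega$ to the nonempty compact subsets of $\LO$, such that $z\in P$ if and only if $C^z$ is bounded.
\end{proposition}

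\begin{proof}
We first find an analytic family with this property, and then make it compact.

Fix a continuous $M\colon2^\omega\times2^\omega\to\LO$ such that $z\in P$ if and only if $M(z,y)\in\WO$ for some $y$. For a countable linear order $K$, let $T_z(K)$ be the tree of all pairs $(\sigma,f)\in\bigcup_n(2^n\times K^n)$ such that, for some $y\supseteq\sigma$, the map $f$ is an order embedding of $M(z,y)\rs|\sigma|$ into $K$. By the continuity of $M$, this tree has an infinite branch if and only if some $M(z,y)$ embeds in $K$. Hence $z\in P$ if and only if $T_z(\alpha)$ is ill-founded for some $\alpha<\omega_1$.

Write $L_{<a}$ for the initial segment of $L$ below $a$. Let $A$ be the set of pairs $(z,L)\in2^\omega\times\LO$ such that:
\begin{enumerate}[(i)]
\item every interval $[b,a]_L$ is isomorphic to an initial segment of $L$;
\item for every $a$ there is a map $r\colon T_z(L_{<a})\to L$ such that, for each node $t$,
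\[\set{r(t')}{t'\text{ is a proper extension of }t}=L_{<r(t)}.\]
\end{enumerate}
Whether a given node belongs to $T_z(L_{<a})$ is a closed condition on $(z,L)$, by compactness. So $A$ is analytic.

\begin{claim}
$z\in P$ if and only if the section $A_z$ is bounded.
\end{claim}

\begin{proof}
Suppose that $z\notin P$, so that $T_z(\alpha)$ is well-founded for all $\alpha<\omega_1$. There are arbitrarily large countable ordinals $\beta$ such that the root of $T_z(\alpha)$ has rank less than $\beta$ for all $\alpha<\beta$. Every $L\in\LO$ of such an order type belongs to $A_z$, with rank functions witnessing (ii). So $A_z$ is unbounded.

Suppose that $z\in P$, and fix $\alpha<\omega_1$ with $T_z(\alpha)$ ill-founded. Choose a countable $\gamma>\alpha$ that exceeds the rank of every node in the well-founded part of $T_z(\alpha)$. By (i), it suffices to show that no $L\in A_z$ has an initial segment of type $\gamma+1$.

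Otherwise there are $a,c$ with $L_{<a}\cong\alpha$ and $L_{<c}\cong\gamma$. Let $r$ be given by (ii) for $a$. Then $r$ maps an infinite branch to an infinite descending sequence, so its value at the root lies above $c$. By (ii), $c=r(t)$ for some node $t$. An induction on $\beta$, again using (ii), shows that a node $t'$ with $L_{<r(t')}\cong\beta$ lies in the well-founded part and has rank $\beta$. So $t$ has rank $\gamma$. As $T_z(L_{<a})\cong T_z(\alpha)$, this contradicts the choice of $\gamma$.
\end{proof}

Now fix a tree $R$ such that
\[(z,L)\in A\iff\exists w\in\omega^\omega\ \forall n\ (z\rs n,L\rs n,w\rs n)\in R.\]
For $E\subseteq\omega$ with increasing enumeration $d_0<d_1<\cdots$, let $w_E(i)=d_i-d_{i-1}-1$, where $d_{-1}=-1$. Given $(z,L,E)$, put
\[E'=\set{d_i}{\big(z\rs(i+1),L\rs(i+1),w_E\rs(i+1)\big)\in R}.\]
This is an initial part of $E$. Define $\Lambda(z,L,E)\in\LO$ as follows. On $E'$, let $d_i$ precede $d_j$ when $i<_Lj$. Place $\omega\setminus E'$ above $E'$, in its usual order. The restriction of this order to $k$ depends only on $z\rs k$, $L\rs k$ and $E\cap k$. So $\Lambda$ is continuous, and
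\[C^z=\set{\Lambda(z,L,E)}{L\in\LO,\ E\subseteq\omega}\]
is a nonempty compact set which depends continuously on $z$.

If $E'$ is finite, then $\Lambda(z,L,E)\cong\omega$. If $E'$ is infinite, then $L\in A_z$ and $\Lambda(z,L,E)\cong L+\delta$ for some $\delta\leq\omega$. Every $L\in A_z$ arises in this way. If the well-ordered intervals $[b,a]_L$ have type at most $\gamma$, then those of $L+\delta$ have type less than $\gamma+\omega$. Hence $C^z$ is bounded if and only if $A_z$ is.
\end{proof}

By Theorem~\ref{thm:GC}, the continuous map $z\mapsto\nu_{C^z}$ reduces $P$ to the set of codes of tame groups. This proves the lower bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
Involvement is an analytic relation on codes. Indeed, by the open mapping theorem, an abelian Polish group $G$ involves $H$ if and only if some countable subgroup of $G\times H$ is the graph of a continuous homomorphism $f$ such that the range of $f$ is dense, and the closure of the $f$-image of each neighborhood of $0$ is a neighborhood of $0$ in $H$. This is a Borel condition on the two codes and an enumeration of the subgroup.

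If a family as in the corollary existed, then $G_\nu$ would be wild exactly when it involves a member of the family. Wildness would be $\BSigma^1_2$, and so tameness would be $\BPi^1_2$. This contradicts the lower bound just proved.
\end{proof}

\section{An application to subquotients and products}\label{sec:app}

In this section we prove Theorem~\ref{thm:applications}. Take $C=\LO$ and $G=G_C$. Since $\LO$ is unbounded, $G$ is wild.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(1)]
Let $K\subseteq H$ be closed subgroups with $(K,H)\neq(0,G)$. By Theorem~\ref{thm:GC}(1), the closed subgroups of $H/K$ are linearly ordered. So $H/K$ is tame by Lemma~\ref{lem:linear}. It also follows that $G$ involves no $\Z_p\times\Z_p$, and hence neither $\Z^\omega$ nor any $(\Z_p^{<\omega})^\omega$.

Any two closed subgroups of $G$ are either comparable or have trivial intersection, and inclusion is a Borel relation on $F(G)$. So $H\cap H'$ is a Borel function of the closed subgroups $H$ and $H'$. The stabilizer of a pair $(z,z')$ under a diagonal action is $G_z\cap G_{z'}$. By Fact~\ref{fact:BK}(1), $G$ is relatively tame.
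\end{proof}

For part (2), we write the equations that define $G$ as the difference of two systems of equations, each of which is in general position.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(2)]
We use the notation of Section~\ref{sec:def}. Let $U_k=V_k\oplus\Z$, with the norm
\[|(v,n)|=|v|+|ne_*|.\]
Multiplication by $m\geq1$ increases this norm by at most $(2\log m)/h_k$. Since $2\log m\leq m$, condition (T2) holds for the groups $U_k$ and $Q_k$. The ball $B'_k$ of radius $2$ in $U_k$ has at most $|B_k|^2$ elements, and their coefficients are less than $|B_k|$ in absolute value.

For each $W\in\cW_k$, choose a homomorphism $\theta_W\colon U_k\to\Z_{p_W}$ such that
\[\theta_W(v,n)\neq0\quad\text{and}\quad\theta_W(v,n)+\lambda_W(v)\neq0\qquad\text{for all nonzero }(v,n)\in B'_k.\]
A uniformly random homomorphism fails with probability at most $2|B_k|^2/p_W<1$, so this is possible. Let $\theta_k=(\theta_W)_{W\in\cW_k}$, and let $\mathbf 1=(1,\dots,1)$, which generates $Q_k$. Define two towers on the groups $U_k$ and $Q_k$ by
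\begin{align*}
\varphi^1_k(v,n)&=\theta_k(v,n),&\psi^1_k(v,n)&=n\mathbf 1,\\
\varphi^2_k(v,n)&=\theta_k(v,n)+\varphi_k(v),&\psi^2_k(v,n)&=n\mathbf 1+\psi_k(v).
\end{align*}
Each $\varphi^i_k$ maps every nonzero element of $B'_k$ to a generator of $Q_k$. In particular (T1) holds. Let $G^i=\tG^i/N^i$ be the group of the $i$th tower. By Corollary~\ref{cor:generator}, every thread outside $N^i$ is a generator. So $G^i$ is monothetic, and it is tame by Lemma~\ref{lem:linear}.

We show that $G^1\times G^2$ involves $G$, and is therefore wild. Let
\[\Delta=\set{(x,y)\in\tG^1\times\tG^2}{x_k=y_k\text{ for all large }k}.\]
This is a subgroup containing $N^1\times N^2$. For $W=V_k$ we have $\lambda_W=0$, so the $W$-components of the maps in the two towers agree. Hence $x_{k+1}=y_{k+1}$ implies $\theta_W(x_k-y_k)=0$. If also $|x_k|,|y_k|\leq1$, then $x_k=y_k$. By downward induction,
\begin{equation}\label{eq:diag}
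(x,y)\in\Delta\text{ and }|x_k|,|y_k|\leq1\text{ for all }k\geq m\ \Longrightarrow\ x_k=y_k\text{ for all }k\geq m.
\end{equation}
Suppose that $(x^n,y^n)\in\Delta$ converge to $(x,y)$, and choose $m$ with $|x_k|,|y_k|\leq1/2$ for $k\geq m$. By \eqref{eq:diag}, for large $n$ we have $x^n_k=y^n_k$ for all $k\geq m$. So $(x,y)\in\Delta$, and $\Delta$ is closed.

Let $(x,y)\in\Delta$, and write $x_k=(v_k,n_k)$. Subtracting the equations of the two towers gives $\varphi_k(v_k)=\psi_k(v_{k+1})$ for all large $k$. By projecting downward, we see that $(v_k)$ agrees eventually with a thread in $\tG$, which is unique modulo $N$. This defines a homomorphism $\Phi\colon\Delta\to G$ that vanishes on $N^1\times N^2$. If $\|x\|,\|y\|\leq1$, then $x=y$ by \eqref{eq:diag}, so $(v_k)$ is itself a thread and $\|\Phi(x,y)\|\leq\|x\|$. Thus $\Phi$ is continuous.

Finally, let $(v_k)\in\tG$. Put $n_0=0$, and recursively choose $0\leq n_{k+1}<|Q_k|$ with $n_{k+1}\mathbf 1=\theta_k(v_k,n_k)$. Then $x_k=(v_k,n_k)$ has norm at most $|v_k|+2^{-k}$, and $x$ is a thread in both towers. We have $\Phi(x,x)=(v_k)+N$. So $\Phi$ induces a continuous homomorphism from the closed subgroup $\Delta/(N^1\times N^2)$ of $G^1\times G^2$ onto $G$.
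\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we show that tameness of abelian Polish groups is $\BSigma^1_2$, and we prove Theorem~\ref{thm:chain}. Fix $\nu\in\cA$. For $\rho\in P_\nu$ and $u\in\Z^{<\omega}$, put
\begin{align*}
\rho^*(u)&=\inf\set{\nu(u-h)}{h\in G_\nu,\ \rho(h)=0},\\
\rho'(u)&=\sup_{\varepsilon>0}\ \inf\set{\nu(u-w)}{w\in\Z^{<\omega},\ \rho(w)<\varepsilon}.
\end{align*}
Both functions belong to $P_\nu$, and $\rho\leq\rho'\leq\rho^*$. The first inequality holds because $\rho(u)\leq\nu(u-w)+\rho(w)$. The second holds because $\Z^{<\omega}$ has dense image in $G_\nu$. Since $\ker\rho^*=\ker\rho$, every $\sigma\in P_\nu$ with $\rho\leq\sigma\leq\rho^*$ satisfies $\sigma^*=\rho^*$.

The map $(\nu,\rho)\mapsto\rho'$ is Borel. On the other hand, $\rho^*$ is the distance function of $\ker\rho$. So by Lemma~\ref{lem:kernel}, $G_\nu$ is tame if and only if $\rho\mapsto\rho^*$ is Borel on $P_\nu$.

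\begin{lemma}\label{lem:descend}
Suppose that $\rho,\sigma_0,\sigma_1,\ldots\in P_\nu$ satisfy $\rho\leq\sigma_n$ and $\sigma_{n+1}'\leq\sigma_n$ for all $n$. Then $\rho^*\leq\sigma_0$.
\end{lemma}

\begin{proof}
Fix $u$ and $\varepsilon>0$. Since $\sigma_1'(u)\leq\sigma_0(u)$, there is $w_1$ with $\nu(u-w_1)<\sigma_0(u)+\varepsilon$ and $\sigma_1(w_1)<\varepsilon/2$. Given $w_n$ with $\sigma_n(w_n)<\varepsilon2^{-n}$, we have $\sigma'_{n+1}(w_n)<\varepsilon2^{-n}$. So there is $w_{n+1}$ with
\[\nu(w_n-w_{n+1})<\varepsilon2^{-n}\qquad\text{and}\qquad\sigma_{n+1}(w_{n+1})<\varepsilon2^{-n-1}.\]
The $w_n$ converge to some $h\in G_\nu$, with $\rho(h)=0$ and $\nu(u-h)\leq\sigma_0(u)+2\varepsilon$.
\end{proof}

Define $\rho^0=\rho$ and $\rho^{\alpha+1}=(\rho^\alpha)'$, taking pointwise suprema at limit stages. This is a nondecreasing sequence of pseudo-norms below $\rho^*$. Since $\Z^{<\omega}$ is countable, there is a least $\alpha<\omega_1$ with $\rho^{\alpha+1}=\rho^\alpha$, which we call the \textbf{rank} of $\rho$. For this $\alpha$ we have $\rho^\alpha=\rho^*$, by Lemma~\ref{lem:descend} applied to the constant sequence $\sigma_n=\rho^\alpha$.

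For $L\in\LO$, an \textbf{$L$-chain} is a family of pairwise distinct $\rho_a\in P_\nu$, $a\in\omega$, such that $\rho_a'\leq\rho_b$ whenever $a<_Lb$. If $\rho$ has infinite rank $\alpha$, then $(\rho^\beta)_{\beta<\alpha}$ gives an $L$-chain with $L\cong\alpha$.

\begin{proposition}\label{prop:rank}
$G_\nu$ is tame if and only if the ranks of the members of $P_\nu$ are bounded by a countable ordinal.
\end{proposition}

\begin{proof}
If $\alpha<\omega_1$ bounds the ranks, then $\rho^*=\rho^\alpha$ is a Borel function of $\rho$.

Conversely, suppose that $\rho\mapsto\rho^*$ is Borel. Consider the set of $L\in\LO$ for which there are $\rho\in P_\nu$ and an $L$-chain with $\rho\leq\rho_a\leq\rho^*$ for all $a$. This set is analytic. If such an $L$ had an infinite descending sequence $a_0>_La_1>_L\cdots$, then Lemma~\ref{lem:descend} would give $\rho_{a_0}=\rho^*=\rho_{a_1}$. So the set is contained in $\WO$, and its order types are bounded. Every infinite rank is one of these order types.
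\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in Section~\ref{sec:lower}. By Proposition~\ref{prop:rank}, $G_\nu$ is tame if and only if there is $L\in\WO$, with a greatest element $a$, such that the following holds: every family $(\rho_b)_{b\in\omega}$ in $P_\nu$ that follows the recursion above along $L$ satisfies $\rho_a'=\rho_a$. This condition on $(\nu,L)$ is $\BPi^1_1$, so tameness is $\BSigma^1_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Suppose that $G_\nu$ is wild. The orders $L$ that admit an $L$-chain are the reducts of the countably infinite models of an $\mathcal L_{\omega_1\omega}$-sentence, which uses unary predicates for the conditions $\rho_a(u)<q$ with $q$ rational. By Proposition~\ref{prop:rank}, they include well-orders of arbitrarily large countable type. By the theorem of Lopez-Escobar \cite{LE} on the undefinability of well-order, in the form given in \cite[Theorem 12]{Kei}, any such class of reducts has a member that contains a copy of $\Q$. So there are pairwise distinct $\rho_q\in P_\nu$, $q\in\Q$, with $\rho_p'\leq\rho_q$ whenever $p<q$.

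Let $p<q$. Then $\rho_p\leq\rho_q$, so $\ker\rho_q\subseteq\ker\rho_p$. Choose $r$ with $p<r<q$. Lemma~\ref{lem:descend}, applied along a descending sequence in $(p,r]$ that starts at $r$, gives $\rho_p^*\leq\rho_r$. If the two kernels were equal, we would have
\[\rho_q\leq\rho_q^*=\rho_p^*\leq\rho_r\leq\rho_q,\]
contradicting $\rho_r\neq\rho_q$. So the groups $\ker\rho_q$ form a chain of closed subgroups of order type $\Q$.
\end{proof}

\end{document}
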